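\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{{\mathbb G}_{\mathrm{a}}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm{m}}}
\newcommand{\OOO}{{\mathscr{O}}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\aaa}{\mathrm{a}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
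\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Lie}{\operatorname{Lie}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{mdefinition}[subsection]{}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}

\title[Fano--Mukai fourfolds of genus $10$: a short proof]{A short proof that Fano--Mukai fourfolds\\ of genus $10$ compactify $\CC^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Prokhorov and Zaidenberg proved that a smooth Fano--Mukai fourfold $V$ of genus
$10$ carries two $\Aut^0(V)$-invariant cones over twisted cubics, and that each
such cone is the singular locus of a unique hyperplane section, whose complement
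is $\CC^4$. We deduce this directly from Mukai's realization of $V$ in the
adjoint variety of $\G$. The vertices of the cones are the zeros of a vector
field, and $\CC^4$ appears as the graph of a polynomial in the big Bruhat cell.
The same coordinates show that all isomorphisms between these fourfolds come
from $\G$, which gives their automorphism groups.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

By a \emph{compactification of $\CC^n$} we mean a smooth complex projective
variety $V$ together with a divisor $A$ such that $V\setminus A\cong\CC^n$ as
algebraic varieties. It is \emph{equivariant} for a group acting on $V$ if this
group preserves $A$. The search for compactifications with second Betti number
one goes back to Hirzebruch \cite[Problem~27]{Hir54}. Such a variety $V$ is
Fano. The complete list is known for $n=3$, see \cite{Fur93} and its references,
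and for fourfolds of index at least $3$, see \cite{Pro94}.

Examples of index $2$ were found by Prokhorov and Zaidenberg \cite{PZ18} among
the \emph{Fano--Mukai fourfolds of genus $10$}. These are the smooth fourfolds
$V=V_{18}\subset\PP^{12}$ of degree $18$ with $\Pic(V)=\ZZ\cdot\OOO_V(1)$ and
$\omega_V\cong\OOO_V(-2)$. According to Mukai, they are the smooth hyperplane
sections of the adjoint variety $\Omega\subset\PP^{13}$ of the simple group $G$
of type $\G$. A cone over a twisted cubic curve will be called a \emph{cubic
cone}. The purpose of this note is to give a short proof of the main theorem of
\cite{PZ18}, which reads as follows.

\begin{theorem}
\label{thm:main}
On every Fano--Mukai fourfold $V$ of genus $10$ there are at least two
$\Aut^0(V)$-invariant cubic cones. For each invariant cubic cone $S\subset V$,
exactly one hyperplane section $A$ of $V$ satisfies $\Sing(A)=S$. This section
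is $\Aut^0(V)$-invariant, and $V\setminus A\cong\CC^4$.
\end{theorem}

We also reprove its two companions, \cite[Theorems~1.2 and~1.3]{PZ18}.

\begin{theorem}
\label{thm:extension}
For a smooth hyperplane section $V$ of $\Omega$, the action of $\Aut(V)$, and in
particular that of $\Aut^0(V)$, is the restriction of the action on $\Omega$ of
a subgroup of $G$.
\end{theorem}

\begin{theorem}
\label{thm:aut}
Among the Fano--Mukai fourfolds of genus $10$ there are two, $V_{18}^{\s}$ and
$V_{18}^{\aaa}$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item
$\Aut(V_{18}^{\s})\cong\GL_2(\CC)\rtimes(\ZZ/2\ZZ)$, the involution being
$M\mapsto(M^{\tp})^{-1}$. The group $\GL_2(\CC)$ acts on $V_{18}^{\s}$ with a
dense open orbit and with precisely two fixed points. Up to isomorphism,
$V_{18}^{\s}$ is the only fourfold in the family for which $\Aut^0$ is not
abelian.
\item
$\Aut(V_{18}^{\aaa})\cong(\Ga\times\Gm)\rtimes(\ZZ/2\ZZ)$, the involution being
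the inversion. This group determines $V_{18}^{\aaa}$ up to isomorphism.
\item
All the remaining fourfolds $V$ satisfy
$(\Gm)^2\subset\Aut(V)\subset(\Gm)^2\rtimes(\ZZ/6\ZZ)$.
\end{enumerate}
\end{theorem}

In \cite{PZ18} the open orbit in (i) is called principal. This is correct if it
refers to the generic orbit type. The orbit is not free, however; see
Remark~\ref{rem:stabilizer}.

The original proof of Theorem~\ref{thm:main} joins $V$ to $\PP^4$ by two
Sarkisov links through the quintic del Pezzo fourfold, using the classification
of extremal contractions of fourfolds. The invariant cones are found from
Mukai's realization and from the description of the Hilbert schemes of lines and
of cubic scrolls by Kapustka and Ranestad \cite{KR13}. Of these ingredients we
keep only the existence of Mukai's realization. Apart from it we use textbook
facts, chiefly the Bruhat and Jordan decompositions.

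The idea is as follows. Write $V=\Omega\cap h^\perp$ with $h\in\Lie(G)$. A point
$[e]\in\Omega$ is the vertex of a cubic cone in $V$ if and only if
$[h,e]=\lambda e$ for some $\lambda$, and $\lambda\ne0$ because $V$ is smooth.
Therefore, \emph{in the pencil of hyperplane sections of $\Omega$ spanned by $h$
and $e$, all the members other than $\Omega\cap e^\perp$ are translates of $V$
under the group $\exp(\CC e)$.} This observation yields both the singular locus
of $A=V\cap e^\perp$ and the isomorphism $V\setminus A\cong\CC^4$.

Let us indicate the closest earlier work. Lemma~\ref{lem:cone}(a) on the lines
in $\Omega$ is well known, see \cite{HM02} and \cite{KR13}. So is the list of
smooth hyperplane sections in Lemma~\ref{lem:normal-form}, see
\cite[Theorem~8.25]{Tev05} and \cite[Lemma~1]{KR13}. For general $V$, the
vertices of the cubic cones were identified with the fixed points of a maximal
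torus in \cite{PZ20}, as a consequence of \cite{PZ18}. For general $V$ again, an
open affine cell is provided by the Bia{\l}ynicki-Birula decomposition studied
by Benedetti and Perrin \cite{BP22}, who also lift vector fields from $V$ to
$\Omega$ by Bott's theorem. Theorem~\ref{thm:extension} for the full group
$\Aut(V)$ is due to \cite{PZ22}, where it is derived from the uniqueness of
Mukai's vector bundle; see also \cite[Theorem~1.1]{BKM25}. Our proof uses
instead the group $\Aut(\PP^4,\Gamma)$ of a twisted cubic $\Gamma$, which
already appears in \cite{PZ18}. The computation of automorphism groups as
stabilizers in $G$ follows \cite{PZ22} and Benedetti and Manivel \cite{BM21}. We
prove all of these facts that we need.

Section~\ref{sec:G2} describes $\Omega$. The invariant cones are found in
Section~\ref{sec:cones}, and the compactifications in Section~\ref{sec:link}.
These three sections suffice for Theorem~\ref{thm:main}. Section~\ref{sec:aut}
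treats automorphisms. The theorems are assembled in Section~\ref{sec:proofs},
and Section~\ref{sec:remarks} adds two remarks.

\section{The adjoint variety of $\G$}
\label{sec:G2}

\begin{notation}
\label{nota:grading}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, and let
$\fg=\Lie(G)$, $\ft=\Lie(T)$. The adjoint action of $G$ is faithful, and we write
it as $x\mapsto gx$. Let $\alpha_1$ be the short and $\alpha_2$ the long simple
root. The coefficient of $\alpha_2$ in a root defines a grading
\[
\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2
\]
with summands of dimensions $1,4,4,4,1$. The six long roots are
\[
\pm\alpha_2,\quad\pm(3\alpha_1+\alpha_2)\quad\text{(degree $\pm1$)},\qquad
\pm(3\alpha_1+2\alpha_2)\quad\text{(degree $\pm2$)}.
\]
Choose $e\in\fg_2$ and $f\in\fg_{-2}$ so that $H=[e,f]$ acts on each $\fg_k$ as
multiplication by $k$. We scale the Killing form so that $(e,f)=1$. It pairs
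$\fg_k$ with $\fg_{-k}$. The symbol $y^\perp$ denotes both the hyperplane
orthogonal to $y$ and its projectivization.

One has $\fg_0=\CC H\oplus\fs$, where $\fs\cong\mathfrak{sl}_2$ commutes with
$e$ and $f$, and acts on $\fg_{\pm1}$ as on binary cubic forms. The cubes of
linear forms make up twisted cubics $\Gamma_\pm\subset\PP(\fg_{\pm1})$. The long
root spaces of degree $\pm1$ are extreme weight spaces of $\fs$, so they lie on
$\Gamma_\pm$. Put
\[
\fn=\fg_1\oplus\fg_2,\qquad\fp=\fg_0\oplus\fn=\fn^\perp.
\]
The stabilizer of $[e]\in\PP(\fg)$ is the parabolic subgroup $P=L\ltimes N$ with
Lie algebra $\fp$. Here $N=\exp(\fn)$, and
\[
L=(\Gm\times\SL_2(\CC))/\{\pm1\}=\GL_2(\CC)
\]
is the centralizer of $H$. In this identification $T$ is the diagonal torus,
$H\in\mathfrak{gl}_2$ is the identity matrix, and a scalar $c\in L$ acts on
$\fg_k$ by $c^k$. Notice that
\begin{equation}
\label{eq:centralizer}
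\{y\in\fg\mid[y,\fn]=0\}=\CC e.
\end{equation}
Indeed, the left side is an $L$-module, and each of its highest weight vectors
is a highest weight vector of the irreducible $G$-module $\fg$.
\end{notation}

\begin{mdefinition}
\label{sit:cell}
The \emph{adjoint variety} is the fivefold
$\Omega=G[e]\cong G/P\subset\PP(\fg)$. By the Bruhat decomposition, $\Omega$ is
the union of the $B$-orbits of the six long root spaces. Five of these cells lie
in the $P$-invariant hyperplane $e^\perp=\fg_{-1}\oplus\fp$. The sixth is the
big cell $U=\Omega\setminus e^\perp=N[f]$, on which $N$ acts freely. Letting
$z_t=\exp(te)$ we obtain coordinates
\begin{equation}
\label{eq:cell}
\fg_1\times\CC\stackrel{\cong}{\longrightarrow}U,\qquad
(u,t)\longmapsto[z_t\exp(u)f].
\end{equation}
The linear forms $(y,\cdot)$ with $y\in\fn$ define a $P$-equivariant projection
\[
\pi\colon\Omega\dashrightarrow\PP(\fg/\fp)=\PP^4.
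\]
Let $\Gamma=\pi(\Gamma_-)$. This twisted cubic spans the hyperplane
$\PP(e^\perp/\fp)$. We have $z_t\exp(u)f\equiv f+[u,f]$ modulo $\fp$, and
$\ad f\colon\fg_1\to\fg_{-1}$ is bijective. So we may identify
$\PP^4\setminus\langle\Gamma\rangle$ with $\fg_1\cong\CC^4$ in such a way that
$\pi|_U$ becomes the map $(u,t)\mapsto u$.
\end{mdefinition}

For $p\in\Omega$ we let $S_p$ be the union of the lines on $\Omega$ through $p$.

\begin{lemma}
\label{lem:cone}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item
$S_{[e]}$ is a cubic cone with vertex $[e]$ and linear span $\PP(\fn)$.
Moreover,
\[
S_{[e]}=\Omega\cap\PP(\fp)=\{[x]\in\Omega\mid[e,x]=0\}.
\]
\item
$\pi$ sends $(\Omega\cap e^\perp)\setminus S_{[e]}$ to $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The curve $\Gamma_+$ is an $L$-orbit, and $Nx=x+[\fg_1,x]=x+\CC e$ for
$[x]\in\Gamma_+$. Hence $C=\{[e]\}\cup P\,\Gamma_+\subset\Omega$ is the cone over
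$\Gamma_+$ with vertex $[e]$. No long root has degree $0$, so the Bruhat
decomposition gives $\Omega\cap\PP(\fp)=C$. A line on $\Omega$ through $[e]$
lies in the tangent space $\PP([\fg,e])\subset\PP(\fp)$. Thus $S_{[e]}=C$. The
last equality holds since the centralizer of $e$ contains $\fn$ and is contained
in $\fp$.

(b) This set consists of the cells of the two long roots of degree $-1$, so it
lies in $P\,\Gamma_-$. The group $P$ preserves $\Gamma$, because $L$ does and
$N$ acts trivially on $e^\perp/\fp$.
\end{proof}

For $h\in\fg\setminus\{0\}$ we let $V_h$ be the hyperplane section
$\Omega\cap h^\perp$.

\begin{lemma}
\label{lem:tangent}
\leavevmode
\begin{enumerate}[label={\rm(\alph*)}]
\item
A point $[x]\in\Omega$ belongs to $\Sing(V_h)$ if and only if $[h,x]=0$.
\item
Let $V_h$ be smooth and $y\notin\CC h$. A point $[x]\in V_h$ belongs to
$\Sing(V_h\cap y^\perp)$ if and only if $[y-ch,x]=0$ for some $c\in\CC$.
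\end{enumerate}
\end{lemma}

\begin{proof}
The projective tangent space to the orbit $\Omega$ at $[x]$ is $\PP([\fg,x])$.
It lies in $h^\perp$ if and only if $[h,x]=0$, by the invariance of the Killing
form. This is (a). In (b), the form $(y,\cdot)$ vanishes on $[\fg,x]\cap h^\perp$
if and only if some $(y-ch,\cdot)$ vanishes on $[\fg,x]$.
\end{proof}

The following is the only classification result that we use.

\begin{theorem}[{Mukai \cite[Theorem~2]{Muk89}; see \cite[Theorem~1.1]{BKM25}}]
\label{thm:Mukai}
Every Fano--Mukai fourfold of genus $10$ is isomorphic to a smooth hyperplane
section $V_h$ of $\Omega$.
\end{theorem}

\begin{mdefinition}
\label{sit:linear}
Conversely, $\Omega$ has Picard number one, index $3$ and degree $18$. So any
smooth $V=V_h$ is a Fano--Mukai fourfold of genus $10$, by adjunction and the
Lefschetz theorem. Since $\OOO_V(1)$ generates $\Pic(V)$, each hyperplane section
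of $V$ is reduced and irreducible. The Borel--Weil theorem and the vanishing of
$H^1(\Omega,\OOO_\Omega)$ give
\[
H^0(V,\OOO_V(1))=\fg/\CC h.
\]
Consequently $V$ spans $h^\perp$, and any isomorphism $V_h\to V_{h'}$ is induced
by a linear isomorphism $h^\perp\to h'^\perp$.
\end{mdefinition}

\section{Cubic cones in $V_{18}$}
\label{sec:cones}

An element $h\in\fg$ defines both a hyperplane section $V_h$ and a vector field
$\xi_h$ on $\Omega$.

\begin{lemma}
\label{lem:zeros}
The cubic cones in $V_h$ are exactly the cones $S_p$, where $p\in\Omega$ is a
zero of $\xi_h$.
\end{lemma}

\begin{proof}
A cubic cone in $\Omega$ with vertex $p$ lies in $S_p$, and so equals $S_p$ by
Lemma~\ref{lem:cone}(a). By homogeneity we may assume that $p=[e]$. Since $S_p$
spans $\PP(\fn)$, it lies in $h^\perp$ if and only if $h\in\fn^\perp=\fp$. The
latter means that $\xi_h$ vanishes at $p$.
\end{proof}

\begin{lemma}
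\label{lem:normal-form}
The section $V_h$ is smooth if and only if, up to conjugation and a scalar
factor, $h$ is one of the following elements of $\fg_0=\mathfrak{gl}_2$:
\begin{equation}
\label{eq:list}
H,\qquad
H+E\ \text{ with }\ E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),
\qquad\text{a regular element of $\ft$}.
\end{equation}
For each of these elements, $\ad h$ is invertible on $\fg_k$ for all $k\ne0$.
\end{lemma}

\begin{proof}
The last assertion is clear. It shows that the centralizer of an element $h$
of~\eqref{eq:list} lies in $\fg_0$. By Lemma~\ref{lem:cone}(a),
$\Omega\cap\PP(\fg_0)=\varnothing$. So $V_h$ is smooth by
Lemma~\ref{lem:tangent}(a).

Conversely, let $V_h$ be smooth, and let $h=h_{\s}+h_{\n}$ be the Jordan
decomposition. We may assume that $h_{\s}\in\ft$. Suppose that a long root
vanishes on $h_{\s}$. Then the closed set $\{[x]\in\Omega\mid[h_{\s},x]=0\}$ is
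nonempty. The unipotent group $\exp(\CC h_{\n})$ acts on it, and has a fixed
point $[x]$ by Borel's theorem. Since $h_{\n}$ is nilpotent, $[h_{\n},x]=0$.
Hence $[h,x]=0$, contrary to the smoothness of $V_h$.

Thus no long root vanishes on $h_{\s}$, and in particular $h_{\s}\ne0$. If no
short root does, then $h_{\s}$ is regular and $h_{\n}=0$. Otherwise, using the
Weyl group, we may assume that $h_{\s}\in\ker\alpha_1=\CC H$, and then rescale to
get $h_{\s}=H$. Now $h_{\n}$ is a nilpotent element of $\fg_0=\mathfrak{gl}_2$,
so it is zero or $L$-conjugate to $E$.
\end{proof}

\begin{proposition}
\label{prop:two-cones}
Let $V=V_h$ with $h$ as in~\eqref{eq:list}. Then $S_{[e]}$ and $S_{[f]}$ are
distinct $\Aut^0(V)$-invariant cubic cones in $V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:zeros}, the zero set $Z$ of $\xi_h$ is the set of vertices of
the cubic cones in $V$. So $Z$ is $\Aut(V)$-invariant. It contains $[e]$ and
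$[f]$, since $h\in\fg_0$. The linear parts of $\xi_h$ at these two points are
given by $\ad h$ acting on $\fg_{-1}\oplus\fg_{-2}$ and on $\fg_1\oplus\fg_2$,
respectively. They are invertible, so $[e]$ and $[f]$ are isolated in $Z$. Hence
the connected group $\Aut^0(V)$ fixes both points. It preserves both cones,
because a cubic cone in $\Omega$ is determined by its vertex.
\end{proof}

\section{Projecting $V_{18}$ to $\PP^4$}
\label{sec:link}

\begin{mdefinition}
\label{sit:setup}
Let $S$ be any cubic cone in a smooth section $V=V_h$. Moving the pair $(V,S)$ by
an element of $G$, we assume that $S=S_{[e]}$. Then $h\in\fp$ by
Lemma~\ref{lem:zeros}, that is, $[h,e]=\lambda e$ with $\lambda\in\CC$. By
Lemma~\ref{lem:tangent}(a), $\lambda\ne0$. It follows that
\begin{equation}
\label{eq:pencil}
z_th=h-\lambda te\qquad\text{for all } t\in\CC.
\end{equation}
\end{mdefinition}

\begin{proposition}
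\label{prop:C4}
In the setting of \textup{\ref{sit:setup}}, let $A=V\cap e^\perp$. Then
\begin{enumerate}[label={\rm(\alph*)}]
\item
$\pi$ maps $V\setminus A$ isomorphically onto
$\PP^4\setminus\langle\Gamma\rangle\cong\CC^4$;
\item
$\Sing(A)=S$;
\item
no other hyperplane section of $V$ is singular along $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We have $(e,\exp(u)f)=1$. By~\eqref{eq:pencil}, the equation of
$V\setminus A=V\cap U$ in the coordinates~\eqref{eq:cell} is
\[
0=(h,z_t\exp(u)f)=(z_{-t}h,\exp(u)f)=(h,\exp(u)f)+\lambda t.
\]
Since $\lambda\ne0$, this is the graph of a polynomial function of $u\in\fg_1$.

(b) By Lemma~\ref{lem:tangent}(b), $\Sing(A)$ consists of the points $[x]\in V$
with $[e-ch,x]=0$ for some $c$. If $c\ne0$, then $V_{e-ch}$ is a translate of $V$
by~\eqref{eq:pencil}. So it is smooth, and $[e-ch,x]\ne0$ for all
$[x]\in\Omega$. Therefore $\Sing(A)=\{[x]\in V\mid[e,x]=0\}$, which is $S$ by
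Lemma~\ref{lem:cone}(a).

(c) Let $V\cap y^\perp$ be singular along $S$. By Lemma~\ref{lem:tangent},
\[
[y,x]=c(x)\,[h,x]\quad\text{and}\quad[h,x]\ne0\qquad\text{for all }[x]\in S.
\]
Near each point of $S$, the function $c$ is a ratio of two linear forms with
nonvanishing denominator. So $c$ is regular on the projective variety $S$, hence
constant. Since $S$ spans $\PP(\fn)$, we get $[y-ch,\fn]=0$.
By~\eqref{eq:centralizer}, $y\in\CC h+\CC e$, that is, $V\cap y^\perp=A$.
\end{proof}

\section{Automorphism groups of $V_{18}$}
\label{sec:aut}

We show first that the projection $\pi|_V$ depends only on the pair $(V,S)$.

\begin{lemma}
\label{lem:order}
In the setting of \textup{\ref{sit:setup}}, $\fn$ embeds in
$H^0(V,\OOO_V(1))=\fg/\CC h$ as the space of sections vanishing at $[e]$ to order
at least $3$.
\end{lemma}

\begin{proof}
Let $\fc=\fg_{-2}\oplus\fg_{-1}\oplus\fs$. Since $h\equiv\frac\lambda2H$ modulo
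$\fs\oplus\fn$, we have $\fg/\CC h=\fc\oplus\fn$. In the chart opposite
to~\eqref{eq:cell}, which is centered at $[e]$, a nonzero $y\in\fg$ defines a
nonzero polynomial
\[
F_y(v,s)=(y,\exp(sf)\exp(v)e),\qquad v\in\fg_{-1},\ s\in\CC.
\]
Give $v$ weight $1$ and $s$ weight $2$. Then $F_y$ is homogeneous of weight $k+2$
for $y\in\fg_k$. In particular, all the monomials of the equation $F_h$ of $V$
have weight at least $2$. As $V$ is smooth, the linear part of $F_h$ is a nonzero
multiple of $s$. Thus $v$ is a system of local coordinates on $V$, and $s|_V$
vanishes to order at least $2$. It follows that $F_y|_V$ vanishes to order at
least $3$ for $y\in\fn$.

A nonzero $y\in\fc$ commutes with $f$, so $F_y$ does not involve $s$. It is a
nonzero polynomial in $v$ of degree at most $2$, and so has order at most $2$ on
$V$.
\end{proof}

\begin{lemma}
\label{lem:P}
Every automorphism of $\PP^4$ preserving $\Gamma$ is induced by an element of
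$P$.
\end{lemma}

\begin{proof}
The group $L$ induces all of $\Aut(\Gamma)=\PGL_2(\CC)$. An automorphism of
$\PP^4$ which fixes $\Gamma$ pointwise also fixes $\langle\Gamma\rangle$
pointwise. So it acts on $\PP^4\setminus\langle\Gamma\rangle=\fg_1$ as
$u\mapsto cu+w$. This is the action of the scalar $c\in L$ followed by that of
$\exp(w)\in N$.
\end{proof}

\begin{proposition}
\label{prop:extension}
Every isomorphism $\varphi\colon V\to V'$ between smooth sections $V=V_h$ and
$V'=V_{h'}$ is induced by a unique element of $G$. In particular, $\Aut(V_h)$ is
the stabilizer $G_{[h]}$ of the point $[h]\in\PP(\fg)$.
\end{proposition}

\begin{proof}
We are free to move $V$ and $V'$ independently by elements of $G$. By
Section~\ref{sec:cones}, $V$ contains a cubic cone $S$, and we may assume that
$S=\varphi(S)=S_{[e]}$. By Proposition~\ref{prop:C4}, $\varphi$ sends
$A=V\cap e^\perp$ to $A'=V'\cap e^\perp$. By Lemma~\ref{lem:order},
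\[
\pi\circ\varphi=\psi\circ\pi|_V\qquad\text{for some }\psi\in\Aut(\PP^4).
\]
The set $\pi(A\setminus S)$ is irreducible, and lies in $\Gamma$ by
Lemma~\ref{lem:cone}(b). It is not a point, since $A$ lies in no other hyperplane
section of $V$. So it is dense in $\Gamma$, and the same holds for $A'$. Hence
$\psi(\Gamma)=\Gamma$. By Lemma~\ref{lem:P}, after moving $V'$ by an element of
$P$ we may assume that $\psi$ is the identity.

Let $\Phi\colon h^\perp\to h'^\perp$ be a linear map inducing $\varphi$. Since
$\varphi(A)=A'$, we can scale it so that $(e,\Phi x)=(e,x)$. Represent the points
of $U$ by vectors $x$ with $(e,x)=1$. As $\varphi$ preserves the coordinate $u$
in~\eqref{eq:cell}, there is a regular function $\tau$ on $V\setminus A$ with
\[
\Phi x=z_{\tau(x)}x.
\]
Take a nonzero $y\in\fg_{-1}$, and let $y_1=[e,y]\in\fg_1\setminus\{0\}$. Then
$z_{-t}y=y-ty_1$, so $(y,\Phi x)=(y,x)-\tau(x)(y_1,x)$. In other words,
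\[
\tau=\frac{(y,\,x-\Phi x)}{(y_1,x)}.
\]
Therefore $\tau$ extends regularly to the complement of $A\cap y_1^\perp$. This
intersection of two distinct prime divisors has codimension $2$ in $V$. So $\tau$
is constant, and $\varphi$ is induced by $z_\tau\in G$.

To prove the uniqueness, let $g\in G$ act trivially on $V$. We may assume that
$h\in\fg_0$. Then $g$ acts by a scalar $c$ on $h^\perp$, which contains all
$\fg_k$ with $k\ne0$. From $[\fg_1,\fg_1]=\fg_2$ we get $c=1$. These subspaces
generate $\fg$, hence $g=1$.
\end{proof}

\begin{mdefinition}
\label{sit:Weyl}
The Weyl group of $G$ is dihedral of order $12$. Let $\rho$ be a rotation of
order $6$ in it, and let $r\in G$ represent $\rho$. The relation
$\rho^2-\rho+1=0$ shows that $\rho$ fixes no element of $T$ except the unit.
Since $r^6\in T$ commutes with $r$, we get $r^6=1$.

The involution $r^3$ inverts $T$, so all the elements of $Tr^3$ are involutions.
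They send $H$ to $-H$, and so normalize $L$. The map $M\mapsto(M^{\tp})^{-1}$
inverts $T$ too, and an automorphism of $\GL_2(\CC)$ which is trivial on $T$ is
the conjugation by an element of $T$. Hence some involution $\theta\in Tr^3$ acts
on $L$ by $M\mapsto(M^{\tp})^{-1}$.
\end{mdefinition}

\begin{proposition}
\label{prop:stabilizers}
The elements~\eqref{eq:list} have the following stabilizers.
\begin{enumerate}[label={\rm(\roman*)}]
\item
$G_{[H]}=L\rtimes\langle\theta\rangle$.
\item
$G_{[H+E]}\cong(\Ga\times\Gm)\rtimes(\ZZ/2\ZZ)$, the involution being the
inversion.
\item
If $h\in\ft$ is regular, then $T\subset G_{[h]}\subset T\rtimes\langle r\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $gH=cH$, then $c=\pm1$, as one sees from the eigenvalues of $\ad H$. So
$g\in L$ or $g\in L\theta$.

(ii) By the uniqueness of the Jordan decomposition, $G_{[H+E]}\subset G_{[H]}$.
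Hence $G_{[H+E]}\cap L$ has index at most $2$ in $G_{[H+E]}$. This intersection
consists of the invertible matrices commuting with $E$, that is, it is the group
\[
K=\left\{\left(\begin{smallmatrix}a&b\\0&a\end{smallmatrix}\right)
\;\middle|\;a\ne0\right\}\cong\Ga\times\Gm.
\]
Let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in L$ and
$\sigma=J\theta$. Then $\sigma^2=J(J^{\tp})^{-1}=1$. For $M\in K$ one has
$JM^{\tp}J=M$, so $\sigma M\sigma^{-1}=M^{-1}$. In particular, $\sigma$ sends
$H+E\in\Lie(K)$ to its negative. Thus $G_{[H+E]}=K\rtimes\langle\sigma\rangle$.

(iii) The group $G_{[h]}$ contains $T$ and normalizes the centralizer $\ft$ of
$h$. If a reflection $w$ in the Weyl group fixed $[h]$, then one of the
reflections $\pm w$ would fix $h$, contrary to regularity. So the image of
$G_{[h]}$ in the Weyl group lies in $\langle\rho\rangle$.
\end{proof}

\section{Proofs of the main theorems}
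\label{sec:proofs}

\begin{mdefinition}
\emph{Proof of Theorem~\textup{\ref{thm:main}}.}
By Theorem~\ref{thm:Mukai} and Lemma~\ref{lem:normal-form} we may take $V=V_h$
with $h$ as in~\eqref{eq:list}. Proposition~\ref{prop:two-cones} provides two
invariant cubic cones. For any cubic cone $S\subset V$, Proposition~\ref{prop:C4}
gives a unique hyperplane section $A$ with $\Sing(A)=S$, and shows that
$V\setminus A\cong\CC^4$. By the uniqueness, an automorphism of $V$ which
preserves $S$ also preserves $A$.
\qed
\end{mdefinition}

\begin{mdefinition}
\emph{Proof of Theorem~\textup{\ref{thm:extension}}.}
This is contained in Proposition~\ref{prop:extension}.
\qed
\end{mdefinition}

\begin{mdefinition}
\label{proof:aut}
\emph{Proof of Theorem~\textup{\ref{thm:aut}}.}
Set $V_{18}^{\s}=V_H$ and $V_{18}^{\aaa}=V_{H+E}$. By Theorem~\ref{thm:Mukai} and
Lemma~\ref{lem:normal-form}, these sections are smooth, and any other Fano--Mukai
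fourfold of genus $10$ is isomorphic to $V_h$ with $h\in\ft$ regular.
Propositions~\ref{prop:extension} and~\ref{prop:stabilizers} give the
automorphism groups. Their identity components are $\GL_2(\CC)$, $\Ga\times\Gm$
and $(\Gm)^2$, respectively, and this implies the uniqueness statements.

It remains to examine the action of $L=\GL_2(\CC)$ on $V_H$. The isomorphism
$V_H\setminus A\cong\fg_1$ of Proposition~\ref{prop:C4}(a) is $L$-equivariant,
and the binary cubic forms with three distinct roots make up a dense open orbit
in $\fg_1$. The only $L$-invariant lines in $\fg$ are $\CC e$, $\CC f$ and
$\CC H$. Since $[H]\notin\Omega$, the fixed points of $L$ in $V_H$ are $[e]$ and
$[f]$.
\qed
\end{mdefinition}

\section{Final remarks}
\label{sec:remarks}

\begin{remark}
\label{rem:stabilizer}
The center of $L$ acts on $\fg_1$ with weight one. Hence the stabilizer in $L$ of
a cubic form with distinct roots maps isomorphically onto the subgroup of
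$\PGL_2(\CC)$ permuting these roots. By~\ref{proof:aut}, the open orbit in
$V_{18}^{\s}$ is therefore $\GL_2(\CC)/\mathfrak{S}_3$, where $\mathfrak{S}_3$ is
the symmetric group on three letters. This corrects the claim in
\cite[Lemma~5.3]{PZ18} that the generic stabilizer is trivial, and the resulting
description of $V_{18}^{\s}$ as an equivariant completion of $\GL_2(\CC)$ itself.
\end{remark}

\begin{remark}
The proof of Proposition~\ref{prop:C4}(a) is not specific to $\G$. Let $\Omega$
be the adjoint variety, of dimension $2n+1\ge3$, of any simple Lie algebra, and
let $e$ be a highest root vector. The highest coroot defines a grading with
$\fg_2=\CC e$, for which \eqref{eq:cell} and Lemma~\ref{lem:tangent} remain
valid. Any $h\in\fg$ lies in a Borel subalgebra, so after a conjugation
$[h,e]=\lambda e$. If $V_h$ is smooth, then $\lambda\ne0$, and
$V_h\setminus e^\perp$ is again a graph over $\fg_1$. Thus every smooth
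hyperplane section of $\Omega$ is a compactification of $\CC^{2n}$. For general
sections, compare \cite{BP22}.
\end{remark}

\begin{thebibliography}{BKM25}

\bibitem[BKM25]{BKM25}
A.~Bayer, A.~Kuznetsov, and E.~Macr\`i,
\emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[BM21]{BM21}
V.~Benedetti and L.~Manivel,
\emph{On the automorphisms of hyperplane sections of generalized Grassmannians},
arXiv:2110.00255.

\bibitem[BP22]{BP22}
V.~Benedetti and N.~Perrin,
\emph{Cohomology of hyperplane sections of (co)adjoint varieties},
arXiv:2207.02089.

\bibitem[Fur93]{Fur93}
M.~Furushima,
\emph{The complete classification of compactifications of $\CC^3$ which are
projective manifolds with the second Betti number one},
Math. Ann. \textbf{297} (1993), 627--662.

\bibitem[Hir54]{Hir54}
F.~Hirzebruch,
\emph{Some problems on differentiable and complex manifolds},
Ann. of Math. \textbf{60} (1954), 213--236.

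\bibitem[HM02]{HM02}
J.-M.~Hwang and N.~Mok,
\emph{Deformation rigidity of the rational homogeneous space associated to a long
simple root}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002), 173--184.

\bibitem[KR13]{KR13}
M.~Kapustka and K.~Ranestad,
\emph{Vector bundles on Fano varieties of genus ten},
Math. Ann. \textbf{356} (2013), 439--467.

\bibitem[Muk89]{Muk89}
S.~Mukai,
\emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex
$3$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3000--3002.

\bibitem[Pro94]{Pro94}
Yu.~Prokhorov,
\emph{Compactifications of $\CC^4$ of index $3$},
in: Algebraic geometry and its applications (Yaroslavl', 1992), Vieweg, 1994,
159--169.

\bibitem[PZ18]{PZ18}
Yu.~Prokhorov and M.~Zaidenberg,
\emph{Fano--Mukai fourfolds of genus $10$ as compactifications of $\CC^4$},
Eur. J. Math. \textbf{4} (2018), 1197--1263. Statements are cited by their
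numbers in arXiv:1706.04926.

\bibitem[PZ20]{PZ20}
Yu.~Prokhorov and M.~Zaidenberg,
\emph{Affine cones over Fano--Mukai fourfolds of genus $10$ are flexible},
arXiv:2005.12092.

\bibitem[PZ22]{PZ22}
Yu.~Prokhorov and M.~Zaidenberg,
\emph{Fano--Mukai fourfolds of genus $10$ and their automorphism groups},
Eur. J. Math. \textbf{8} (2022), 561--572.

\bibitem[Tev05]{Tev05}
E.~Tevelev,
\emph{Projective duality and homogeneous spaces},
Encyclopaedia Math. Sci. \textbf{133}, Springer, 2005.

\end{thebibliography}

\end{document}
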